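\documentclass[12pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\def\pf{\noindent{\bf Proof. }}
\def\epf{\hfill$\Box$\medskip}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Sheets, strata and Springer fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carnovale's theorem that Lusztig's strata in a connected reductive group are unions of sheets of conjugacy classes. It consists in moving one component of a Springer fibre along a curve, and it works in every characteristic. It needs neither Jordan classes, nor a description of the sheets, nor induction of unipotent classes.
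\end{abstract}

\section{Introduction}

In a connected reductive algebraic group $G$, the elements whose conjugacy class has a given dimension form a locally closed subset. The irreducible components of these subsets are the sheets of $G$. Their analogues in a complex reductive Lie algebra were studied by W. Borho and H. Kraft \cite{BK,bo}, and G. Carnovale and F. Esposito described the sheets of $G$ in zero or good characteristic \cite{CE}.

A second way of grouping classes of equal dimension is due to G. Lusztig \cite{lustrata}. By truncated induction of Springer representations he attaches to each $g\in G$ an irreducible representation $\phi_G(g)$ of the Weyl group $W$, and he calls strata the non-empty fibres of $\phi_G$. Carnovale proved that strata are unions of sheets, first in zero or good characteristic \cite[Theorem 2.1]{C15} and then in general \cite{C20}. M. Costa Cesari has carried her strategy over to disconnected groups \cite{cc}.

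The proofs in \cite{C15,C20} have the same three steps. A sheet is the regular part of the closure of one of the Jordan classes of \cite{lu84}. This regular part is computed, following \cite{CE}, in terms of induced unipotent classes in centralizers of semisimple elements. Finally, $\phi_G$ is evaluated on the result by means of the theorem of Lusztig and Spaltenstein on the Springer representation of an induced class \cite[Theorem 3.5]{lusp}.

The purpose of this note is to prove the same result, Theorem \ref{thm:main} below, without any of these steps. The classes in the flag variety of the components of the Springer fibre $\BB_g$ span a copy of $\phi_G(g)$. Join two points of a sheet by a curve. Along it $\dim\BB_g$ is constant, so a component of a general fibre moves in a flat family, and its class is a non-zero vector belonging to all these spans. The spans are irreducible, hence they coincide. This argument is written out in Section \ref{sec:main}. Local closedness of strata follows in Corollary \ref{cor:closed}, and the theorem of Lusztig and Spaltenstein becomes a consequence instead of an ingredient (Remark \ref{rk:LS}). The results of \cite{C15} on the parametrization of sheets and on spherical strata are not discussed here.

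The description of $\phi_G(g)$ by means of $\BB_g$ is Lusztig's second definition of $\phi_G$, see \cite[2.2, 2.3]{lustrata}. So that no part of the work is left to that reference, we derive it in Section \ref{sec:fibres} from the definition used in \cite{C15}. All we take from Springer theory are basic properties of the fibre of a single unipotent element.

Comparing Springer representations inside the cohomology of the flag variety is an idea from \cite{HS} and \cite[\S3]{lusp}. Their realization by polynomials attached to irreducible components goes back to A. Joseph and R. Hotta \cite{jo,ho}. Flat families over particular sheets of $\mathfrak{gl}_n$ also occur in the study of Hessenberg varieties, see \cite{HPR} and the references there. We have not found the deformation argument of Section \ref{sec:main} in the literature on strata.

\subsection{Notation}

Throughout, $G$ is connected and reductive over an algebraically closed field $k$ of arbitrary characteristic. We fix opposite Borel subgroups $B=TU$ and $TU^-$, and write $X(T)$ for the character group of the maximal torus $T$ and $\dot w$ for a representative of $w\in W=N_G(T)/T$. We write $G^g$ for the centralizer of $g$, and $G^{g\circ}$ for its identity component. The union of the conjugacy classes of dimension $n$ is $G_{(n)}$. For $s\in T$, the Weyl group of the reductive group $G^{s\circ}$ is $W_s\leq W$. An expression $g=su$ is always a Jordan decomposition, so that $u\in G^{s\circ}$.

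We put $\BB=G/B$, and $\BB_g$ is the set of fixed points of $g$ in $\BB$. For $\lambda\in X(T)$, let $\LL_\lambda$ be the $G$-equivariant line bundle on $\BB$ whose fibre at the point $B$ has $T$-weight $-\lambda$. It is ample if $\lambda$ is strictly dominant. For a connected reductive subgroup $M\supset T$, with Borel subgroup $B_M=M\cap B$, the corresponding objects carry a superscript $M$.

Representations and $l$-adic homology have coefficients in $K=\overline{\mathbb Q}_l$, with $l$ invertible in $k$, and Tate twists are ignored. The space of homogeneous polynomial functions of degree $d$ on $X(T)\otimes K$ is $\PP_d$, with $W$ acting by $(wp)(\lambda)=p(w^{-1}\lambda)$.

\section{Strata and components of Springer fibres}\label{sec:fibres}

In this section we recall the definition of $\phi_G$ and read it off from $\BB_g$.

For a closed subscheme $Z\subset\BB$ of dimension $d\geq0$, the intersection number
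$$p_Z(\lambda)=(\LL_\lambda^{\,d}\cdot Z)$$
is $d!$ times the coefficient of $m^d$ in the polynomial $\chi(Z,\LL_\lambda^{\otimes m})$. It defines an element $p_Z\in\PP_d$, which is unchanged when $Z$ is translated by an element of $G$. We need two standard properties.
\begin{enumerate}
\item[(P1)] The polynomial $p_Z$ is a linear combination of the $p_D$, for $D$ ranging over the reduced $d$-dimensional irreducible components of $Z$. It is non-zero, because $p_Z(\lambda)>0$ when $\LL_\lambda$ is ample. See \cite[Chapter I]{kl}.
\item[(P2)] If $C$ is a connected variety and a closed subscheme $Z\subset C\times\BB$ is flat over $C$, then $\dim Z_t$ and $p_{Z_t}$ do not depend on $t\in C$. Indeed, $\chi(Z_t,\LL_\lambda^{\otimes m})$ does not \cite[\S5]{mu}.
\end{enumerate}
For $g\in G$ and $d=\dim\BB_g$ we set
$$V_g={\rm span}_K\{p_D~|~D\mbox{ is a $d$-dimensional irreducible component of }\BB_g\}\subset\PP_d.$$
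This is a non-zero space which depends only on the conjugacy class of $g$.

Now let $g=su$ with $s\in T$, let $M=G^{s\circ}$ and let $d=\dim\BB^M_u$. The following facts on the unipotent element $u$ of $M$ hold in every characteristic. For the first, due to Steinberg and Spaltenstein, see \cite[II.10.15]{spalt}. For the other two see \cite{HS,BM,lu84} and the survey \cite{sh}; they are recalled in this generality in \cite[2.1, 2.2]{lustrata}.
\begin{enumerate}
\item[(S1)] $\dim M^u=\dim T+2d$.
\item[(S2)] The group $W_s$ acts on $H_{2d}(\BB^M_u)$, commuting with $M^u/M^{u\circ}$. The invariants of $M^u/M^{u\circ}$ form an irreducible $W_s$-module, the Springer representation $\rho^M_u$. The map $H_{2d}(\BB^M_u)\to H_{2d}(\BB^M)$ is equivariant for the usual action of $W_s$ on the target, that is, the one for which $\lambda\mapsto c_1(\LL^M_\lambda)$ extends to an equivariant map from the symmetric algebra of $X(T)\otimes K$ onto $H^*(\BB^M)$.
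\item[(S3)] The module $\rho^M_u$ occurs exactly once in $\PP_d$, and not in $\PP_i$ for $i<d$.
\end{enumerate}
Property (S3) is the condition under which truncated induction is defined \cite[\S3.2]{lusp}, \cite[\S5.2]{GP}. It implies that the copy of $\rho^M_u$ in $\PP_d$ generates an irreducible $W$-submodule of $\PP_d$, which does not occur in $\PP_i$ for $i<d$. This submodule is ${\bf j}_{W_s}^W\rho^M_u$. Lusztig's map is the conjugation invariant map given by
$$\phi_G(su)={\bf j}_{W_s}^W\rho^M_u .$$

The next lemma is a polynomial form of \cite[2.2(a), 2.4]{lustrata}.

\begin{lemma}\label{lem:span}
For every $g\in G$ we have $\dim G^g=\dim T+2\dim\BB_g$, and $V_g$ is an irreducible $W$-module isomorphic to $\phi_G(g)$.
\end{lemma}
\pf We may take $g=su$, $M$ and $d$ as above.

We first consider $u$ in $M$. The classes $[D]$ of the $d$-dimensional components of $\BB^M_u$ form a basis of $H_{2d}(\BB^M_u)$, and $p_D(\lambda)$ is the value of $c_1(\LL^M_\lambda)^d$ on $[D]$. By (S2), the surjection $H_{2d}(\BB^M_u)\to V^M_u$ given by $[D]\mapsto p_D$ is $W_s$-equivariant. It is invariant under the finite group $M^u/M^{u\circ}$, so it is still surjective on the invariants $\rho^M_u$. As $V^M_u\neq0$, the space $V^M_u$ is the copy of $\rho^M_u$ in $\PP_d$.

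We now pass from $M$ to $G$. A point of $\BB$ has the form $v\dot wB$ for unique $w\in W$ and $v\in U\cap\dot wU^-\dot w^{-1}$. It is fixed by $s$ if and only if $v$ commutes with $s$, that is, $v\in U\cap M$. Hence $\BB_s$ is the union of the $M$-orbits of the points $\dot wB$. Such an orbit depends only on the coset $W_sw$. Since $W_s$ is transitive on the Borel subgroups of $M$ containing $T$, we can choose a set $R$ of representatives of these cosets with $M\cap\dot wB\dot w^{-1}=B_M$ for all $w\in R$. The orbits are then the images of the $M$-equivariant closed embeddings
$$\iota_w\colon\BB^M\to\BB,\qquad mB_M\mapsto m\dot wB\qquad(w\in R).$$
Therefore
$$\BB_g=\BB_s\cap\BB_u=\bigcup_{w\in R}\iota_w(\BB^M_u).$$
In particular $\dim\BB_g=d$, and the first statement follows from (S1), because $G^{g\circ}=M^{u\circ}$.

The fibre of $\LL_\lambda$ at $\dot wB$ has $T$-weight $-w\lambda$, so $\iota_w^*\LL_\lambda\simeq\LL^M_{w\lambda}$. Thus $p_{\iota_w(D)}=w^{-1}p_D$ for every component $D$ of $\BB^M_u$, and
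$$V_g=\sum_{w\in R}w^{-1}V^M_u=\sum_{w\in W}w^{-1}V^M_u={\bf j}_{W_s}^W\rho^M_u.$$
The second equality holds because $W=W_sR$ and $V^M_u$ is $W_s$-stable, and the third is the definition of truncated induction.\epf

\section{The map $\phi_G$ is constant on sheets}\label{sec:main}

In this section we let $g$ vary.

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic. If $x$ and $y$ lie in the same sheet, then $V_x=V_y$ and $\phi_G(x)=\phi_G(y)$. Consequently, each stratum of $G$ is a union of sheets.
\end{theorem}
\pf Let $x\neq y$ lie in a sheet $S$. By Lemma \ref{lem:span}, the varieties $\BB_g$ for $g\in S$ all have the same dimension $d$. Any two points of an irreducible variety lie on an irreducible curve \cite[\S6, Lemma]{mu}. Normalizing such a curve, we get a smooth irreducible curve $C$ and a morphism $f\colon C\to S$ whose image contains $x$ and $y$. Consider the closed subset
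$$Y=\{(t,b)\in C\times\BB~|~b\in\BB_{f(t)}\}.$$
The irreducible components of $Y$ that do not dominate $C$ lie over finitely many points. Choose $t_0\in C$ different from these points, a $d$-dimensional component $D$ of $\BB_{f(t_0)}$, and an irreducible component $Z$ of $Y$ containing $\{t_0\}\times D$. With its reduced structure, $Z$ is integral and dominates the smooth curve $C$, so it is flat over $C$ \cite[III.9.7]{ha}.

Each scheme-theoretic fibre $Z_t$ is supported in $\BB_{f(t)}$, and $Z_{t_0}$ contains $D$, so $\dim Z_{t_0}=d$. By (P2), every $Z_t$ has dimension $d$ and $p=p_{Z_t}$ is independent of $t$. Since $\dim\BB_{f(t)}=d$, the $d$-dimensional components of $Z_t$ are components of $\BB_{f(t)}$. Hence (P1) gives
$$0\neq p\in V_{f(t)}\qquad\mbox{for every }t\in C.$$
Thus $V_x\cap V_y\neq0$. By Lemma \ref{lem:span} both spaces are irreducible $W$-submodules of $\PP_d$, so $V_x=V_y$ and $\phi_G(x)=\phi_G(y)$. The last statement follows because the sheets cover $G$.\epf

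We also recover \cite[Corollary 2.2]{C15} and the remaining statements of \cite{C20}.

\begin{corollary}\label{cor:closed}
A stratum $X$ is open and closed in some $G_{(n)}$, hence locally closed in $G$. Its irreducible components are the sheets it contains.
\end{corollary}
\pf The least $i$ such that $\phi_G(g)$ occurs in $\PP_i$ is $\dim\BB_g$, so Lemma \ref{lem:span} shows that $X$ lies in a single $G_{(n)}$. By Theorem \ref{thm:main}, each of the finitely many irreducible components of $G_{(n)}$ is either contained in $X$ or disjoint from it. Both assertions follow.\epf

\begin{remark}{\rm
The components of $\BB_g$ do change along a sheet, even though $V_g$ does not. Take $G=SL_3(k)$, with simple roots $\alpha_1,\alpha_2$, and the sheet $G_{(4)}$. For $g$ semisimple in it, $\BB_g$ consists of three disjoint curves, with polynomials $\alpha_1^\vee$, $\alpha_2^\vee$ and $\alpha_1^\vee+\alpha_2^\vee$. For $g$ unipotent it consists of two curves, with polynomials $\alpha_1^\vee$ and $\alpha_2^\vee$.}
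\end{remark}

\begin{remark}\label{rk:LS}{\rm
The formula of \cite[Theorem 3.5]{lusp}, on which the earlier proofs rest, follows from Theorem \ref{thm:main}. Let $P=LU_P$ be a Levi decomposition of a parabolic subgroup with $T\subset L$, let $u\in L$ be unipotent, and let $v\in uU_P$ belong to the class induced from that of $u$. Then $\dim G^v=\dim L^u$ by \cite[Theorem 1.3]{lusp}.

The set $A$ of all $z\in Z(L)^\circ$ with $G^{z\circ}=L$ is open and dense in $Z(L)^\circ$. For $z\in A$, the semisimple part of $zv$ lies in $zU_P$, so conjugation by a suitable element of $U_P$ takes it to $z$. The unipotent part is then taken into $uU_P\cap G^z=\{u\}$. Hence $zv$ is conjugate to $zu$, and $\dim G^{zv}=\dim L^u=\dim G^v$. The set $Av\cup\{v\}$ is irreducible, being dense in $Z(L)^\circ v$, so it lies in one sheet. Writing $W_L$ for the Weyl group of $L$, we obtain
$$\rho^G_v=\phi_G(v)=\phi_G(zu)={\bf j}_{W_L}^W\rho^L_u.$$}
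\end{remark}

\end{document}
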